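\documentclass[reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{defin}[thrm]{Definition}
\newtheorem{exmp}[thrm]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{plain}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Sharp dimension bounds for the matrix potential game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small a winning set of the matrix potential game of Howat, Mitchell and Samuel can be. For every diagonal contraction $A$ and every exponent $c\in[0,1)$, we give matching upper and lower bounds for the largest Hausdorff codimension of a winning set, and for the threshold at which the empty set becomes winning. The constants depend only on the ambient dimension. When $A^{-1}$ is an integer matrix, the largest codimension is asymptotic to $\alpha/\lvert\log\beta_{\min}\rvert$ as the deletion parameter $\alpha$ tends to zero, where $\beta_{\min}$ is the smallest diagonal entry of $A$. The previous bound was a large multiple of $\alpha/\lvert\log\beta_{\max}\rvert$.
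\end{abstract}

\maketitle

\section{Introduction}

Schmidt's game and its descendants turn a rule for avoiding unwanted points into a lower bound for Hausdorff dimension, and this bound survives intersections. The \emph{potential game} of Fishman, Simmons and Urba\'nski~\cite{FSU}, in the quantitative form due to Broderick, Fishman and Simmons~\cite{BFS}, does this for sets whose dimension is not full. It has been used to find finite patterns in thick compact sets~\cite{BFS,FY,Yav}.

To reach self-affine sets, Howat, Mitchell and Samuel~\cite{HMS} replaced balls by the images of a cube under powers of a matrix $A=\operatorname{diag}(\beta_{11},\dots,\beta_{nn})$ with $\beta_{jj}\in(0,1)$. In their \emph{matrix potential game}, Player~I chooses nested boxes of this kind. On each turn Player~II deletes boxes, and the $c$-th powers of their volumes, relative to the current box, sum to at most $\alpha^c$. Let $\Delta(\alpha)=\Delta(\alpha,A,c)$ be the supremum of $n-\dim_H(S\cap U)$ over all winning sets $S$ and opening plays $U$, where $\dim_H\emptyset=-\infty$. The main result of~\cite{HMS}, Theorem~5.2 there, says that if every $\beta_{jj}<1/5$ and $\alpha^c$ is at most a small multiple of $1-(\det A)^{1-c}$, then
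\begin{equation}\label{eq:HMS}
\Delta(\alpha)\le K_1\frac{\alpha}{\lvert\log\beta_{\max}\rvert},
\end{equation}
with an explicit $K_1>4\cdot96^n$. The same estimate underlies Howat's later work on affine thickness~\cite{How}, and we know of no better one.

The bound \eqref{eq:HMS} involves the weakest contraction of $A$. We show that the strongest contraction is the one that matters. Put
\[
\kappa(A)=\prod_{j\,:\,1/\beta_{jj}\notin\N}\min\Big\{2,\frac1{1-\beta_{jj}}\Big\}.
\]

\begin{mainthm}\label{thm:A}
Let $A$ be a diagonal matrix with diagonal entries in $(0,1)$ and let $c\in[0,1)$. There is $\sigma>0$ such that, as $\alpha\to0$,
\[
\frac{\alpha}{\lvert\log\beta_{\min}\rvert}-O(\alpha^{1+\sigma})\le\Delta(\alpha)\le\kappa(A)\frac{\alpha}{\lvert\log\beta_{\min}\rvert}+O(\alpha^{1+\sigma}).
\]
Moreover, $\Delta(\alpha)\sim\alpha/\lvert\log\beta_{\min}\rvert$ holds for every $c\in[0,1)$ if and only if $A^{-1}$ is an integer matrix.
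\end{mainthm}

In all the examples of~\cite{HMS} the matrix $A^{-1}$ is integral, so there the optimal constant is $1$. For other matrices we do not find the exact constant; we only place it between $1$ and $\kappa(A)$.

In Theorem~\ref{thm:A} the parameters $A$ and $c$ are fixed. Our main result lets all the parameters vary together.

\begin{mainthm}\label{thm:B}
There are an explicit elementary function $\Psi(\alpha)=\Psi(\alpha,A,c)$ and a constant $K$, depending only on $n$, such that
\[
\Delta(\alpha/K)\le\Psi(\alpha)\le K\Delta(K\alpha)
\]
for every diagonal $A$ with diagonal entries in $(0,1)$, every $c\in[0,1)$ and every $\alpha\le e^{-2n}$.
\end{mainthm}

The formula for $\Psi$ is given in Theorem~\ref{thm:main}. The restriction $\alpha\le e^{-2n}$ loses only a constant factor, because the empty set is winning when $\alpha\ge1$. Two consequences can be stated without the formula.

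\begin{maincor}\label{cor:C}
Let $\Lambda=\lvert\log\det A\rvert$. Up to a factor depending only on $n$, the infimum of those $\alpha$ for which the empty set is winning equals
\[
\min\Big\{1,\ (1-c)\Lambda,\ \frac{\Lambda}{\log(e+1/\Lambda)}\Big\}.
\]
\end{maincor}

\begin{maincor}\label{cor:D}
There is $K=K(n)$ such that, if $\det A\le1/2$ and $K\alpha\le\min\{1,(1-c)\lvert\log\det A\rvert\}$, then
\[
\frac{\alpha}{2^n\lvert\log\beta_{\min}\rvert}\le\Delta(\alpha)\le\frac{K\alpha}{\max\{\lvert\log\beta_{\max}\rvert,\ (1-c)\lvert\log\det A\rvert\}}.
\]
\end{maincor}

The two sides are comparable when $c$ is bounded away from $1$. Example~\ref{ex:betamax} shows that the factor $1-c$ in the denominator cannot be dropped.

The reason behind these results is as follows. A deleted box is thinnest in the most contracted direction, and avoiding it in that direction costs the least dimension. Player~II can force a loss in the other directions only by deleting entire fibres. This takes many small boxes, and small boxes are expensive because $c<1$.

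The closest precedent for Theorem~\ref{thm:A} is due to Ferguson, Jordan and Rams~\cite{FJR}. They study the points of a Bedford--McMullen carpet whose orbits avoid one small ball with a typical centre. Outside a degenerate case, the loss of dimension is asymptotic to the measure of the ball divided by the logarithm of the larger base. In the game, the holes may be infinite in number and are chosen adaptively, so there is no fixed transfer operator to perturb. We use a potential of the kind found in~\cite{BFS,HMS} and in Miller's work on subshifts~\cite{Mil}. Averaging over all surviving cylinders is close in spirit to the counting arguments of~\cite{BV,Pav}. The device of integrating out one coordinate at a time and taking a fractional power comes from the dimension formulae of McMullen~\cite{McM} and Kenyon and Peres~\cite{KP}. The main new step is Lemma~\ref{lem:power}, which shows that the potential inequality survives such a power.

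\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:game} recalls the game and attaches a potential to each winning strategy. In Section~\ref{sec:small} we construct small winning sets, which bound $\Delta$ from below. The upper bounds, and with them Theorems~\ref{thm:A} and~\ref{thm:B}, are proved in Section~\ref{sec:dim}, apart from one claim which occupies the appendix. The corollaries and an application to patterns and intersections are in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Put $\lambda_j=\lvert\log\beta_{jj}\rvert$ and order the coordinates so that $\lambda_1\le\dots\le\lambda_n$. We write
\[
\Lambda_k=\lambda_1+\dots+\lambda_k,\qquad\Lambda=\Lambda_n,\qquad\eta=(1-c)\Lambda,\qquad t_0=\frac{\log(1/\alpha)}{\Lambda},
\]
and $\lambda_0=\Lambda_0=0$. Note that $\Lambda-\Lambda_k\ge\Lambda/n$ for $k<n$. For real $t\ge0$, a \emph{box of level $t$} is a translate of $A^t[0,1]^n=\prod_j[0,e^{-\lambda_jt}]$. A box of level $t_0$ thus has volume $\alpha$. We write $|E|$ for Lebesgue measure and $x_+=\max\{x,0\}$.

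For $\gamma\in\R$ and $\tau\ge0$ let
\[
\Sigma(\gamma,\tau)=\sup_{s\in\R}\ \sum_{t\in(s+\Z)\cap[0,\tau]}e^{\gamma t}.
\]
For $g>0$ we have $1-e^{-g}\ge\frac12\min\{1,g\}$, and hence
\begin{equation}\label{eq:Sigma}
\Sigma(g,\tau)\le\frac{2e^{g\tau}}{\min\{1,g\}},\qquad\Sigma(-g,\tau)\le\frac2{\min\{1,g\}},\qquad\Sigma(\gamma,\tau)\le(1+\tau)e^{\gamma_+\tau}.
\end{equation}

The only result from fractal geometry that we need is the mass distribution principle~\cite[Chapter~4]{Fal}: if a probability measure supported in $F$ gives mass $O(r^s)$ to every cube of side $r<1$, then $\dim_HF\ge s$.

\section{The matrix potential game}\label{sec:game}

\subsection{The rules}

\begin{defin}\label{def:game}
Let $\alpha>0$ and $c\in[0,1)$. On turn $m=0,1,2,\dots$, Player~I plays a box $U_m$ of level $m$, with $U_m\subseteq U_{m-1}$ if $m\ge1$. Player~II then deletes an at most countable, possibly empty, family of boxes of levels $q_i\ge0$. If $c>0$, it is required that
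\begin{equation}\label{eq:rule}
\sum_ie^{-c\Lambda(q_i-m)}\le\alpha^c.
\end{equation}
If $c=0$, at most one box is deleted, and $e^{-\Lambda(q_1-m)}\le\alpha$. A set $S$ is \emph{winning} if Player~II has a strategy under which the point of $\bigcap_mU_m$ always lies in $S$ or in a deleted box.
\end{defin}

This is \cite[Definition~3.1]{HMS} with $\rho_1=\rho_2$, after a diagonal affine change of coordinates and a shift of the turn number. A set that is winning for some $\rho_1\ge\rho_2$ is also winning for $\rho_1=\rho_2$. So our winning sets correspond exactly to the family $\mathcal S(\alpha,A,c,\rho_2)$ of \cite[Theorem~5.2]{HMS}. Translates of winning sets are winning, and therefore
\[
\Delta(\alpha)=\sup\{n-\dim_H(S\cap[0,1]^n):S\text{ is winning}\}.
\]
This is non-decreasing in $\alpha$. Since Player~II can translate a strategy according to $U_0$, we have $\Delta(\alpha)=\infty$ exactly when the empty set is winning. This is the case for $\alpha\ge1$.

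For $\alpha<1$, every legal move satisfies $q_i-m\ge t_0$. Hence $e^{-(\eta-\zeta)(q_i-m)}\le\alpha^{(\eta-\zeta)/\Lambda}$ for $0\le\zeta\le\eta$, and the rules give
\begin{equation}\label{eq:budget}
\sum_ie^{-(\Lambda-\zeta)(q_i-m)}\le\alpha^{1-\zeta/\Lambda}=\alpha e^{\zeta t_0}\qquad(0\le\zeta\le\eta).
\end{equation}

\subsection{A grid and a potential}\label{sec:grid}

Fix a time step $\delta$ with $1/\delta\in\N$. \emph{Times} are elements of $\delta\N_0$. We put $\chi_t=1$ if $t$ is an integer and $\chi_t=0$ otherwise. Define
\[
s_j(0)=1,\qquad s_j(t+\delta)=\frac{s_j(t)}{\lceil s_j(t)e^{\lambda_j(t+\delta)}\rceil}.
\]
The \emph{cells of time $t$} are the half-open rectangles of the grid in $[0,1)^n$ with sides $s_1(t),\dots,s_n(t)$. These grids are nested, and so define a filtration $(\F_t)$. Expectations are taken with respect to Lebesgue measure.

\begin{lem}\label{lem:grid}
We have $\frac12e^{-\lambda_jt}\le s_j(t)\le e^{-\lambda_jt}$. Cells of time $t$ have volume at least $e^{-\Lambda t}/\kappa$, where $\kappa=\kappa(A)\le2^n$ if $\delta=1$, and $\kappa=2^n$ otherwise.
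\end{lem}

\begin{proof}
Let $x_t=e^{-\lambda_jt}/s_j(t)$. Then $x_0=1$ and $x_{t+\delta}=\lceil y\rceil/y\ge1$, where $y=e^{\lambda_j\delta}/x_t$. If $y\le1$ then $x_{t+\delta}\le x_t$, and if $y>1$ then $x_{t+\delta}<2$. So $1\le x_t\le2$. When $\delta=1$ we also have $x_{t+1}\le1+\beta_{jj}x_t$, so $x_t\le1/(1-\beta_{jj})$. If in addition $1/\beta_{jj}\in\N$, then $x_t=1$ for all $t$.
\end{proof}

Now fix $\alpha<1$, a winning set $S$, a winning strategy, and a number $b\ge0$. To each cell $Q$ of integer time $m$ assign, recursively, a box $U(Q)\supseteq\overline Q$ of level $m$, such that $U(Q)\subseteq U(Q^-)$ for the cell $Q^-\supseteq Q$ of time $m-1$. The boxes assigned to $Q$ and its ancestors form a legal sequence of plays. The boxes that the strategy then deletes on turn $m$ are the \emph{holes of $Q$}. Holes of different cells are counted separately.

For a hole $H$ of $Q$ of level $q$, put $m(H)=m$ and let $t(H)>m$ be the first time that is at least $q+b$. Let $H^*$ be the union of the cells of time $t(H)$ in $Q$ whose closures meet $H$. Then
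\begin{equation}\label{eq:Hstar}
|H^*|\le(1+2e^{-\lambda_1b})^ne^{-\Lambda q}.
\end{equation}
For $0\le\zeta\le\eta$ define the $\F_t$-measurable functions
\[
D_t=\sum_{t(H)=t}\one_{H^*},\qquad Z_t=\one\{D_s=0\text{ for all }s\le t\},\qquad\Phi^\zeta_t=\sum_{m(H)<t<t(H)}e^{\zeta(t(H)-t)}\,\Ex[\one_{H^*}\mid\F_t],
\]
and put
\[
a_*(\zeta)=\kappa\,(1+2e^{-\lambda_1b})^n\,e^{\zeta(b+\delta)}\,\alpha^{1-\zeta/\Lambda}.
\]

\begin{lem}\label{lem:potential}
(a) If $(Q_t)$ is a nested sequence of cells and $Z_t=1$ on $Q_t$ for every time $t$, then the point of $\bigcap_t\overline{Q_t}$ lies in $S$.

(b) For $0\le\zeta\le\eta$ and every time $t$,
\[
\Ex[\Phi^\zeta_{t+\delta}+D_{t+\delta}\mid\F_t]\le e^{-\zeta\delta}\big(\Phi^\zeta_t+a_*(\zeta)\chi_t\big).
\]
\end{lem}

\begin{proof}
(a) The point is the outcome of the plays $U(Q_0),U(Q_1),\dots$. If it is not in $S$, it lies in a hole $H$ of some $Q_m$. Then $Q_{t(H)}\subseteq H^*$, so $Z_{t(H)}=0$ on $Q_{t(H)}$.

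(b) The left side equals $e^{-\zeta\delta}\sum_{m(H)\le t<t(H)}e^{\zeta(t(H)-t)}\Ex[\one_{H^*}\mid\F_t]$. The terms with $m(H)<t$ sum to $\Phi^\zeta_t$. Terms with $m(H)=t$ occur only for integer $t$. On a cell $Q$ they give $\sum e^{\zeta(t(H)-t)}|H^*|/|Q|$, summed over the holes of $Q$. This is at most $a_*(\zeta)$ by \eqref{eq:budget}, \eqref{eq:Hstar} and Lemma~\ref{lem:grid}.
\end{proof}

\section{Small winning sets of the matrix potential game}\label{sec:small}

\subsection{A general strategy}

A set $X\subseteq\R^n$ is \emph{removable in $w$ turns} if, whatever Player~I does, Player~II can cover $X\cap U_{w-1}$ by the boxes deleted on turns $0,\dots,w-1$.

\begin{prop}\label{prop:random}
Let $1\le k\le n$. Let $G\subseteq\R^k$ be a disjoint union of the translates of an open rectangle by a lattice, and let $p$ be its density. If $G\times\R^{n-k}$ is removable in $w$ turns, then $\Delta(\alpha)\ge p/(w\lambda_k)$.
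\end{prop}

\begin{proof}
Translates of removable sets are removable, and the rules are unchanged if we apply $A^w$ and add $w$ to the turn number. So for any $z_i\in\R^k$ the set
\[
S=\R^n\setminus\bigcup_{i\ge0}A^{iw}\big((G+z_i)\times\R^{n-k}\big)
\]
is winning: Player~II deals with the $i$-th set on turns $iw,\dots,iw+w-1$. Choose the $z_i$ independently and uniformly modulo the lattice.

Given $p'<p$, there is $\epsilon>0$ such that any rectangle with sides at most $\epsilon$ lies in $G+z_i$ with probability at least $p'$. For $I\in\N$, cover $[0,1]^n$ by $O(e^{n\lambda_kIw})$ cubes of side $\epsilon e^{-\lambda_kIw}$. For $i<I$, the first $k$ sides of the image of such a cube under $A^{-iw}$ are at most $\epsilon$. Hence the cube meets $S$ with probability at most $(1-p')^I\le e^{-p'I}$.

Let $M_I$ be the number of cubes that meet $S$, and let $s=n-p'/(w\lambda_k)$. The expectation of $M_Ie^{-s\lambda_kIw}$ is bounded. By Fatou's lemma, its lower limit is finite for some choice of the $z_i$. For this choice $\dim_H(S\cap[0,1]^n)\le s$, the set being empty if $s<0$. Now let $p'\to p$.
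\end{proof}

\subsection{Three families of removable sets}

The first family uses one box on each turn.

\begin{prop}\label{prop:single}
For $\alpha<1$ we have $\Delta(\alpha)\ge\alpha\lambda_n^{-1}\prod_{j=1}^n(1+\alpha^{\lambda_j/\Lambda})^{-1}$.
\end{prop}

\begin{proof}
Let $G$ consist of the translates of an open box of level $t_0$ by the lattice $\prod_j(1+\alpha^{\lambda_j/\Lambda})\Z$. The cube $U_0$ meets at most one of them, and Player~II deletes its closure. Apply Proposition~\ref{prop:random} with $k=n$ and $w=1$.
\end{proof}

The second does better when boxes of level $1$ do not tile a box of level $0$.

\begin{prop}\label{prop:noninteger}
If $A^{-1}$ is not an integer matrix, then $\liminf_{\alpha\to0}\lambda_n\Delta(\alpha)/\alpha>1$ for all $c$ sufficiently close to $1$.
\end{prop}

\begin{proof}
Choose $j$ such that $\beta=\beta_{jj}$ satisfies $1/\beta=l+f$ with $l\in\N$ and $0<f<1$. Let $[x,x+1]$ be the $j$-th side of $U_0$. Given $s\in(0,1)$, call $z\in\R^n$ \emph{late} if the fractional part of $(z_j-x)/\beta$ is less than $s$, and \emph{early} otherwise. Late points make up a proportion $s$ of every box of level $1$. Early points make up a proportion $\beta(l(1-s)+(f-s)_+)$ of $U_0$. At $s=1/2$ the latter is $\frac12-\frac\beta2\min\{f,1-f\}<\frac12$. So we can fix $s$ and $\nu<1/2$ such that both proportions are less than $\nu$. Fix also $\mu>2$ with $\mu\nu<1$.

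Let $G$ consist of the translates by $N^{-1}\Z^n$ of the box $A^q(0,1)^n$ of volume $\mu\alpha N^{-n}$. For small $\alpha$ its sides are less than $1/N$, and $G$ has density $\mu\alpha$. Call a translate early or late according to its lattice point. We fix $N$ so large that, for any $U_0$ and $U_1$, at most $\nu N^n$ early translates meet $U_0$ and at most $\nu N^n\det A$ late translates meet $U_1$. Player~II deletes the former on turn $0$ and the latter on turn $1$. On each turn the left side of \eqref{eq:rule} is at most $\nu\mu^cN^{n(1-c)}\alpha^c$, which is at most $\alpha^c$ for $c$ close to $1$. So $G$ is removable in two turns, and $\Delta(\alpha)\ge\mu\alpha/(2\lambda_n)$.
\end{proof}

The third family consists of entire fibres over the first $k$ coordinates.

\begin{defin}\label{def:exposed}
Let $\alpha\le e^{-2n}$ and $0\le k<n$. Put
\[
h_k=\alpha^{1-\Lambda_k/\Lambda},\qquad\gamma_k=\Lambda_k-\eta,\qquad g_k=\max\{\gamma_k,h_k\},\qquad u_k=\frac1{g_k}\log\frac{e\min\{1,g_k\}}{h_k},
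\]
and $E_k=e^{-(\Lambda_k-g_k)u_k}$. Explicitly,
\[
E_k=\begin{cases}
\exp(1-\Lambda_k/h_k)&\text{if }\gamma_k\le h_k,\\[2pt]
\big(h_k/(e\min\{1,\gamma_k\})\big)^{\eta/\gamma_k}&\text{if }\gamma_k\ge h_k.
\end{cases}
\]
The index $k$ is \emph{safe} if $h_k\le\min\{-\gamma_k,1/t_0\}$, and \emph{exposed} otherwise.
\end{defin}

Here $h_k$ is the proportion of a fibre covered by one box of the largest permitted size. Spending a turn on boxes that are $u$ levels deeper covers about $e^{\gamma_ku}$ times as much. Note that $E_k\le e$ and $u_k\ge1/g_k$.

\begin{prop}\label{prop:fibres}
There is $K=K(n)$ such that $K\Delta(K\alpha)\ge\alpha E_k/\lambda_k$ whenever $k$ is exposed for $\alpha$. For $k=0$ this means that $\Delta(K\alpha)=\infty$.
\end{prop}

\begin{proof}
We drop the subscript from $h_k,\gamma_k,g_k,u_k$, and put
\[
\Lambda'=\Lambda-\Lambda_k,\qquad w=\lceil1/g\rceil,\qquad\tau=t_0+u.
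\]
Then $h=e^{-\Lambda't_0}\le\alpha^{1/n}$ and $c\Lambda=\Lambda'+\gamma$. Since $\Delta(1)=\infty$ and $K$ may be enlarged, we may assume that $\alpha$, and hence $h$, is small in terms of $n$.

Let $G=2\Z^k+\prod_{j\le k}(0,e^{-\lambda_j\tau})$. It suffices to show that $G\times\R^{n-k}$ is removable in $w$ turns of the game with parameter $K\alpha$. For $k=0$ this says that $\R^n$ is removable. For $k\ge1$, Proposition~\ref{prop:random} then applies with
\[
\frac pw=\frac{e^{-\Lambda_k\tau}}{2^kw}=\frac{\alpha E_k}{2^ke\,w\min\{1,g\}}\ge\frac{\alpha E_k}{2^{k+1}e}.
\]

The projection of $U_0$ to $\R^k$ meets at most one component of $G$. Any box of level at most $\tau$ can be placed so that its projection contains that component. We may therefore work in the last $n-k$ coordinates, where the task is to cover $U_{w-1}$ by deleted boxes of levels at most $\tau$. Let $\Gamma_W\subseteq\R^{n-k}$ be the lattice generated by the edges of a box of level $W$. We use two simple counts.
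\begin{itemize}
\item A box of level $s$ is covered by at most $2^ne^{\Lambda'(t-s)}$ boxes of level $t\ge s$.
\item A box of level $i\le W$ meets at most $3^ne^{\Lambda'(W-i)}$ of the $\Gamma_W$-translates of a box of level at least $W$.
\end{itemize}
As $k$ is exposed, one of the following two cases holds.

\smallskip
\emph{Case 1: either $\gamma\ge h$, or $|\gamma|\le h\le1/t_0$.} Here $c\Lambda\ge\Lambda/n-1/t_0\ge\Lambda/(2n)$. Let $W=w-1\le u$, so that $e^{\Lambda'(\tau-W)}\ge1/h\ge w/2$. Cover a fundamental box of $\Gamma_W$ by boxes of level $\tau$, and divide these into $w$ groups of at most $2^{n+1}e^{\Lambda'(\tau-W)}/w$ boxes each. On turn $i$, Player~II deletes all the $\Gamma_W$-translates of the boxes in group $i$ that meet $U_i$. These deletions cover $U_{w-1}$. On turn $i$ the left side of \eqref{eq:rule} is at most
\[
2\cdot6^n\,\frac{e^{-\gamma(\tau-i)}}w=2\cdot6^n\alpha^c\,\frac{e^{-\gamma(u-i)}}{hw}.
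\]
If $\gamma\ge h$, then $g=\gamma$ and $e^{\gamma i}\le e$, so the last fraction is at most $1/(w\min\{1,g\})\le1$. If $|\gamma|\le h$, then $u=1/h$ and $hw\ge1$, so it is at most $e$. Since $c\ge1/(2n)$, the moves are legal when $K\ge(2e\cdot6^n)^{2n}$.

\smallskip
\emph{Case 2: $\gamma<h$ and $t_0>1/h$.} Here $g=h$ and $u=1/h$. Player~II will delete at most one box on each turn. Let $W=1/(2h)$, so that $e^{\Lambda'W}\le h^{-1/2}$. Let $L=8\cdot12^n$ and define $t'\le t_0$ by $e^{-\Lambda't'}=Lh$. As $h$ is small, $t'\ge W$. We have $e^{-\Lambda t'}\le L^n\alpha$. So if $K\ge L^n$, it is legal to delete one box of level at least $m+t'$ on turn $m$.

Put $J=\lceil3\cdot6^ne^{\Lambda'W}\rceil$. Since $\Lambda'=t_0^{-1}\log(1/h)\le h\log(1/h)$ and $h$ is small,
\[
\Lambda'J\le4\cdot6^nh^{1/2}\log(1/h)\le1.
\]
Cover a fundamental box of $\Gamma_W$ by at most $2^ne^{\Lambda'(t'-W)}$ boxes of level $t'$, and allot $J$ consecutive turns to each of them. The total number of turns is at most $4\cdot12^ne^{\Lambda't'}=W\le w$.

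Suppose that the turns allotted to a box begin at $i$. The $\Gamma_W$-translates of this box that meet $U_i$ can be covered by at most
\[
3^ne^{\Lambda'(W-i)}\cdot2^ne^{\Lambda'(i+J)}\le e\,6^ne^{\Lambda'W}\le J
\]
boxes of level $t'+i+J$. This level is at most $t_0+W\le\tau$. Player~II deletes these boxes one at a time on turns $i,\dots,i+J-1$. The moves are legal, and together they cover $U_{w-1}$.
\end{proof}

\section{Hausdorff dimension of winning sets}\label{sec:dim}

We now show that, up to constants, Player~II has nothing better than the strategies of Propositions~\ref{prop:single} and~\ref{prop:fibres}. The following is the precise form of Theorem~\ref{thm:B}.

\begin{thrm}\label{thm:main}
There is $K=K(n)$ with the following property. Let $A$ be diagonal with diagonal entries in $(0,1)$, let $c\in[0,1)$ and let $0<\alpha\le e^{-2n}$. In the notation of Definition~\ref{def:exposed}, put
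\[
\Psi(\alpha)=\alpha\max\Big(\Big\{\frac1{\lambda_n}\Big\}\cup\Big\{\frac{E_k}{\lambda_k}:k\text{ is exposed}\Big\}\Big),
\]
so that $\Psi(\alpha)=\infty$ exactly when $0$ is exposed. Then $\Delta(\alpha/K)\le\Psi(\alpha)\le K\Delta(K\alpha)$.
\end{thrm}

This theorem and Theorem~\ref{thm:A} come from two choices of the parameters in one estimate.

\begin{prop}\label{prop:general}
Let $\alpha<1$, and let $\delta$, $b$ and $a_*$ be as in Section~\ref{sec:grid}. Let $1\le d\le n$, $0<\theta\le1/4$, $\varepsilon=(\theta/6)^{n+1}$ and $v,T>0$. Let
\[
0<\xi_0\le\dots\le\xi_{d-1}\le\eta,\qquad\tau_1,\dots,\tau_{d-1}\ge T,\qquad0<\omega_1\le\dots\le\omega_d.
\]
Suppose that
\begin{enumerate}
\item[(H1)] $a_*(\zeta)\le ve^{\zeta T}$ for $0\le\zeta\le\xi_{d-1}$;
\item[(H2)] $ve^{\xi_kT}/(1-e^{-\xi_k})\le\varepsilon$ for $0\le k<d$;
\item[(H3)] $ve^{\xi_kT}\,\Sigma(\Lambda_k-\xi_k,\tau_k)\le\varepsilon$ for $1\le k<d$.
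\end{enumerate}
Then
\[
\Delta(\alpha)\le V\sum_{j=1}^d\frac{\omega_j}{\lambda_j},\qquad\text{where}\quad V=\frac v{(1-\theta)^{2n}}\bigg(\frac1{\omega_d}+\Big(\frac3\theta\Big)^n\sum_{k=1}^{d-1}\frac{e^{-\xi_k(\tau_k-T)}}{\omega_k}\bigg).
\]
\end{prop}

The case $d=1$ already contains \eqref{eq:HMS}. Take $\theta=1/4$, $b=0$, $v=6^n\alpha$, $T=t_0+\delta$ and $\xi_0=\eta$, with $\delta$ small. We find that, for every $A$,
\[
\alpha^c\le\frac{1-(\det A)^{1-c}}{25\cdot144^n}\qquad\text{implies}\qquad\Delta(\alpha)\le\frac{11^n\alpha}{\lvert\log\beta_{\max}\rvert}.
\]
The hypothesis of \cite[Theorem~5.2]{HMS} is stronger, since it forces $\alpha^c<(1-(\det A)^{1-c})/(4\cdot96^{2n})$.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Fix a winning set $S$ and a winning strategy, and write $\xi=\xi_{d-1}$. A cell of integer time $m$ is \emph{good} if $Z_m=1$ and $\Phi^\xi_m\le2\varepsilon$ on it. The cell $[0,1)^n$ is good. The following claim is proved in Appendix~\ref{app}.

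\begin{claim}\label{claim}
There are $C\ge1$ and $N_0\in\N$ with the following property. For every good cell $Q$ of time $m$ and every $N\in\N$, there is a random good cell $Q'\subseteq Q$ of time $m'=m+N+N_0$ such that, for $1\le k\le n$, the first $k$ sides of $Q'$ equal any $k$ prescribed intervals with probability at most
\[
C\exp\Big(VN\sum_{j\le\min\{k,d\}}\omega_j\Big)\prod_{j\le k}\frac{s_j(m')}{s_j(m)}.
\]
\end{claim}

Fix $N$ and put $N'=N+N_0$. Applying the claim repeatedly gives a random nested sequence of good cells $Q^{(i)}$ of times $iN'$. By Lemma~\ref{lem:potential}(a), the compact set of all possible limit points lies in $S\cap[0,1]^n$. In particular this intersection is non-empty. Let $\mu$ be the law of the limit point.

Consider a cube $P$ of side $e^{-L}<1$, and put $i_j=\lfloor L/(\lambda_jN')\rfloor$. Then $i_1\ge\dots\ge i_n$ and
\[
\tfrac12e^{-L}\le s_j(i_jN')\le e^{-L+\lambda_jN'}.
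\]
If the limit point lies in $P$, then for each $j$ there are at most four possibilities for the $j$-th side of $Q^{(i_j)}$. Fix one possibility for each $j$. This prescribes the $j$-th side of $Q^{(i)}$ whenever $i\le i_j$, and for each $i$ these indices $j$ form an initial segment of $\{1,\dots,n\}$. Multiplying the conditional probabilities from Claim~\ref{claim} for $i=1,\dots,i_1$, we obtain
\begin{align*}
\mu(P)&\le4^nC^{i_1}\exp\Big(VN\sum_{j\le d}\omega_ji_j\Big)\prod_{j=1}^ns_j(i_jN')\\
&\le4^ne^{\Lambda N'}\exp\bigg(-L\Big(n-V\sum_{j\le d}\frac{\omega_j}{\lambda_j}-\frac{\log C}{\lambda_1N}\Big)\bigg).
\end{align*}
Apply the mass distribution principle and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The lower bound follows from Proposition~\ref{prop:single}. For the upper bound, put $\xi=\eta/2$ and $\Lambda^*=\max\{\xi,\Lambda_{n-1}\}<\Lambda$, and fix $s>0$ with $(1+2s)\Lambda^*<\Lambda$. We apply Proposition~\ref{prop:general} with $d=n$, $\delta=1$, $b=st_0$, all $\xi_k=\xi$, and
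\[
v=\kappa(A)(1+2e^{-\lambda_1b})^n\alpha,\qquad T=t_0+b+1,\qquad\tau_k=\tau=T+b.
\]
Then (H1) holds with equality. By the choice of $s$, there is $\sigma>0$ such that each of
\[
v(1+\tau)e^{\Lambda^*\tau},\qquad e^{-\lambda_1b},\qquad e^{-\xi b}
\]
is $O(\alpha^{(n+2)\sigma})$. Take $\theta=\omega_1=\dots=\omega_{n-1}=\alpha^\sigma$ and $\omega_n=1$. By \eqref{eq:Sigma}, the left sides of (H2) and (H3) are $O(\alpha^{(n+2)\sigma})$, so both conditions hold for small $\alpha$. Moreover
\[
V=\kappa(A)\alpha\,(1+O(\alpha^\sigma))\qquad\text{and}\qquad\sum_j\omega_j/\lambda_j=1/\lambda_n+O(\alpha^\sigma).
\]
This proves the upper bound. If $A^{-1}$ is an integer matrix, then $\kappa(A)=1$ and the two bounds agree. The converse is Proposition~\ref{prop:noninteger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second inequality follows from Propositions~\ref{prop:single} and~\ref{prop:fibres}. For the first, we may assume that $0$ is safe. The quantities $t_0,h_k,g_k,u_k,E_k$ below refer to $\alpha$, while Proposition~\ref{prop:general} is applied to the game with parameter $\alpha/K$.

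\smallskip
\emph{The choice of $d$.} Let $d$ be the least exposed index with $\lambda_d<2h_d$, and let $d=n$ if there is none. If $d<n$, then $\Lambda_d\le2nh_d$ and $h_d\le g_d\le2nh_d$. So $\Lambda_du_d\le2n\log(2en)$ and $E_d\ge(2en)^{-2n}$. In either case,
\begin{equation}\label{eq:d}
\alpha/\lambda_d\le(2en)^{2n}\Psi(\alpha).
\end{equation}

\emph{The choice of $\xi_k$ and $\tau_k$.} Let $k<d$. If $k$ is safe, put $\xi_k=\Lambda_k+h_k$ and let $\tau_k\ge t_0$ be arbitrary. If $k$ is exposed, then $\lambda_k\ge2h_k$, and we put
\[
\xi_k=\Lambda_k-g_k=\min\{\eta,\Lambda_k-h_k\},\qquad\tau_k=t_0+u_k.
\]
In both cases $0<\xi_k\le\min\{\eta,\Lambda_k+h_k\}$. We have $h_{k-1}\le h_k$, and for exposed $k$ also $\Lambda_{k-1}+h_{k-1}\le\Lambda_k-h_k$. It follows that $\xi_{k-1}\le\xi_k$. Furthermore,
\[
\xi_k\le\Lambda_{n-1}+1/t_0\le\big(1-\tfrac1{2n}\big)\Lambda.
\]

\emph{The hypotheses.} Take $\theta=1/4$, $b=0$ and $\delta\le1/\Lambda$. For $0\le\zeta\le\xi_{d-1}$, the last display gives
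\[
a_*(\zeta)\le6^ne\,(\alpha/K)^{1-\zeta/\Lambda}\le\nu\alpha e^{\zeta t_0},\qquad\text{where }\nu=6^neK^{-1/(2n)}.
\]
So (H1) holds with $v=\nu\alpha$ and $T=t_0$. We show that the left sides of (H2) and (H3) are at most $2e\nu$, using $\alpha e^{\Lambda_kt_0}=h_k$ and \eqref{eq:Sigma}.

If $k$ is safe, then $\alpha e^{\xi_kt_0}\le eh_k$, while $1/(1-e^{-\xi_k})$ and $\Sigma(-h_k,\tau_k)$ are both at most $2/h_k$. This gives both bounds. If $k$ is exposed, then
\[
\alpha e^{\xi_kt_0}\,\Sigma(g_k,\tau_k)\le\frac{2h_ke^{g_ku_k}}{\min\{1,g_k\}}=2e,
\]
which is the bound for (H3). For (H2), consider the function $f(\zeta)=\alpha e^{\zeta t_0}/(1-e^{-\zeta})$. It is convex on $(0,\infty)$, being a sum of exponentials. We have $f(\xi_0)\le2e$ because $0$ is safe, and $f(\Lambda_k-h_k)\le h_k/(1-e^{-h_k})\le2$. As $\xi_0\le\xi_k\le\Lambda_k-h_k$, it follows that $f(\xi_k)\le2e$. Thus (H2) and (H3) hold once $2e\nu\le24^{-n-1}$.

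\smallskip
\emph{Conclusion.} Take $\omega_j=\lambda_j$, and let $\tau_k\to\infty$ for each safe $k$. For exposed $k$ we have $e^{-\xi_k(\tau_k-T)}=E_k$. Proposition~\ref{prop:general} and \eqref{eq:d} give
\[
\Delta(\alpha/K)\le n\,(4/3)^{2n}\,\nu\,\big((2en)^{2n}+12^nn\big)\Psi(\alpha).
\]
This is at most $\Psi(\alpha)$ when $K$ is large in terms of $n$.
\end{proof}

\section{Applications to thresholds, patterns and intersections}\label{sec:app}

\subsection{Thresholds and uniform bounds}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The index $0$ is safe exactly when $\alpha\le\eta$ and $\alpha\log(1/\alpha)\le\Lambda$. The numbers $\alpha\le e^{-2n}$ with this property form an interval $(0,\alpha_1]$. Up to a factor depending only on $n$, the endpoint $\alpha_1$ equals $\min\{1,\eta,\Lambda/\log(e+1/\Lambda)\}$. By Theorem~\ref{thm:main}, the threshold is at least $\alpha_1/K$, and it is at most $K\alpha_1$ if $\alpha_1<e^{-2n}$. If $\alpha_1=e^{-2n}$, we use that the threshold is at most $1$.
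\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The lower bound follows from Proposition~\ref{prop:single}. For the upper bound, suppose that $\alpha\le\epsilon\min\{1,\eta\}$, where $\epsilon$ is small in terms of $n$. We claim that every $k$ with $\Lambda_k\le\eta/2$ is safe. As $\Lambda\ge\log2$, we have $h_kt_0\le2\alpha^{1/n}\log(1/\alpha)\le1$. Put $x=(1-c)/2$, so that $x\le\min\{1,\eta\}$. Then
\[
h_k\le\alpha^{1-x}\le\epsilon^{1/2}\eta\,x^{-x}\le2\epsilon^{1/2}\eta\le\eta/2\le-\gamma_k,
\]
which proves the claim. So every exposed $k$, and also $k=n$, satisfies $\lambda_k\ge\max\{\lambda_1,\eta/(2n)\}$. Hence $\Psi(\alpha)\le2en\,\alpha/\max\{\lambda_1,\eta\}$. The result follows from Theorem~\ref{thm:main} on rescaling $\alpha$.
\end{proof}

\begin{exmp}\label{ex:betamax}
Let $n=2$, $\lambda_1=2$ and $\lambda_2\ge2$. For small $\alpha$, choose $c$ so that $\eta=1/\log(1/\alpha)$. Then $\gamma_1\ge1$, so the index $1$ is exposed and $E_1\ge(\alpha/e)^\eta\ge e^{-2}$. By Theorem~\ref{thm:main}, $\Delta(K\alpha)\ge\alpha/(2e^2K)$, however large $\lambda_2$ is. The parameter $K\alpha$ satisfies the hypotheses of \eqref{eq:HMS} and of Corollary~\ref{cor:D}. So $\beta_{\max}$ cannot be replaced by $\beta_{\min}$ in \eqref{eq:HMS} with a constant depending only on $n$, although Theorem~\ref{thm:A} allows this for fixed $A$ and $c$ and small $\alpha$.
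\end{exmp}

\subsection{Patterns and intersections}

\begin{cor}\label{cor:intersections}
Fix $A$, $c$ and $M\in\N$. As $\alpha\to0$, uniformly over winning sets $S_1,\dots,S_M$,
\[
\dim_H\big(S_1\cap\dots\cap S_M\cap[0,1]^n\big)\ge n-(\kappa(A)M+o(1))\frac{\alpha}{\lvert\log\beta_{\min}\rvert}.
\]
This is optimal when $A^{-1}$ is an integer matrix. The same lower bound holds for $\{x\in[0,1]^n:x+P\subseteq S\}$, where $S$ is winning and $P\subseteq\R^n$ has at most $M$ points.
\end{cor}

\begin{proof}
Let $c<c'<1$. By \eqref{eq:budget} with $\zeta=(1-c')\Lambda$, Player~II may follow all $M$ strategies at once in the game with parameters $M^{1/c'}\alpha$ and $c'$; compare \cite[Lemmas~3.2 and~3.3]{HMS}. So the codimension is at most $\Delta(M^{1/c'}\alpha,A,c')$. Apply Theorem~\ref{thm:A} and then let $c'\to1$.

For optimality, intersect $M$ independent copies of the random set that gives Proposition~\ref{prop:single}. In the proof of Proposition~\ref{prop:random}, this replaces $(1-p')^I$ by $(1-p')^{MI}$. The last assertion follows by intersecting the sets $S-y$ for $y\in P$.
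\end{proof}

\appendix

\section{Auxiliary results for Proposition~\ref{prop:general}}\label{app}

Fix a good cell $Q=I_1\times\dots\times I_n$ of time $m$. From now on time is counted from $m$, which does not change $\chi_t$. Each $I_j$ carries normalised Lebesgue measure. For $0\le k\le n$, the grids induce a filtration on $I_1\times\dots\times I_k$, again written $(\F_t)$. For $k=0$ the space is a single point. By Lemma~\ref{lem:grid}, an atom of $\F_s$ splits into at most $2^ke^{\Lambda_k(t-s)}$ atoms of $\F_t$, all of the same measure.

\subsection{Survival processes and reserves}

\begin{defin}\label{def:reserve}
A \emph{survival process in $k$ variables} is an adapted process $Y_t\colon I_1\times\dots\times I_k\to[0,1]$ which is non-increasing in $t$ and has $Y_0=1$. A \emph{reserve} for $Y$ on $[0,\xi]$, with \emph{rates} $a(\zeta)$ and \emph{initial bound} $p$, is a family $(\Phi^\zeta)_{0\le\zeta\le\xi}$ of non-negative adapted processes, non-decreasing in $\zeta$, such that $\Phi^\zeta_0\le p$ and
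\begin{equation}\label{eq:reserve}
\Ex\big[Y_{t+\delta}\Phi^\zeta_{t+\delta}+Y_t-Y_{t+\delta}\mid\F_t\big]\le e^{-\zeta\delta}\,Y_t\big(\Phi^\zeta_t+a(\zeta)\chi_t\big).
\end{equation}
\end{defin}

Reserves survive averaging. Let a bar denote the mean over some final block of variables. The grids are products, so this operation commutes with conditional expectation. Hence $\overline Y$ is a survival process, and $\overline{Y\Phi^\zeta}/\overline Y$ is a reserve for it with the same rates and initial bound. Here and below, $0/0=0$.

We also need \eqref{eq:reserve} in relative form. Where $Y_t>0$, put
\[
\ell_{t+\delta}=1-Y_{t+\delta}/Y_t,\qquad\widehat\Phi^\zeta_{t+\delta}=(1-\ell_{t+\delta})\Phi^\zeta_{t+\delta}+\ell_{t+\delta},
\]
and where $Y_t=0$ put $\widehat\Phi^\zeta_{t+\delta}=0$. Then \eqref{eq:reserve} is equivalent to
\begin{equation}\label{eq:relative}
\Ex[\widehat\Phi^\zeta_{t+\delta}\mid\F_t]\le e^{-\zeta\delta}\big(\Phi^\zeta_t+a(\zeta)\chi_t\big).
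\end{equation}
Where $Y_t>0$, the number $\widehat\Phi^\zeta_{t+\delta}$ is a convex combination of $\Phi^\zeta_{t+\delta}$ and $1$. Therefore
\begin{equation}\label{eq:convex}
Y_t>0\text{ and }\widehat\Phi^\zeta_{t+\delta}<1\qquad\text{imply}\qquad Y_{t+\delta}>0\text{ and }\max\{\ell_{t+\delta},\Phi^\zeta_{t+\delta}\}\le\widehat\Phi^\zeta_{t+\delta}.
\end{equation}

Raising $Y$ to a power $r\le1$ multiplies small relative losses by about $r$, but does not reduce a total loss. The next lemma shows that large losses can be charged to contributions that entered the reserve at least $\tau$ turns earlier. These have been discounted by $e^{-\xi\tau}$.

\begin{lem}\label{lem:power}
Let $Y$ be a survival process in $k$ variables, with a reserve $(\Phi^\zeta)$ on $[0,\xi]$ having rates $a(\zeta)$ and initial bound $p$. Let $0<r\le1$, $0<\theta\le1/4$ and $\tau\ge0$, and suppose that
\begin{equation}\label{eq:young}
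2^ka(\xi)\,\Sigma(\Lambda_k-\xi,\tau)\le\theta/2.
\end{equation}
Then there is a survival process $\widetilde Y\le Y^r$ which has a reserve on $[0,\xi]$ with initial bound $3p/\theta$ and rates
\[
\widetilde a(\zeta)=\frac r{(1-\theta)^2}\,a(\zeta)+\frac2\theta\,a(\xi)e^{-(\xi-\zeta)\tau}.
\]
Moreover, for $t>0$ we have $\Phi^\xi_t\le\theta$ wherever $\widetilde Y_t>0$.
\end{lem}

\begin{proof}
Let $t^*\in(0,\infty]$ be the first positive time at which $\widehat\Phi^\xi_t>\theta$, and put $\widetilde Y_t=Y_t^r\one\{t<t^*\}$. By \eqref{eq:convex} and induction,
\begin{equation}\label{eq:before}
Y_t>0\quad\text{and}\quad\max\{\ell_t,\Phi^\xi_t\}\le\widehat\Phi^\xi_t\le\theta\qquad(0<t<t^*).
\end{equation}
This proves the last assertion.

Define
\[
X_{t+\delta}=\frac{e^{\xi\delta}\,\widehat\Phi^\xi_{t+\delta}}{\Phi^\xi_t+a(\xi)\chi_t},\qquad X_{s,t}=\prod_{s<u\le t}X_u.
\]
By \eqref{eq:relative}, the numerator vanishes whenever the denominator does, and $\Ex[X_{t+\delta}\mid\F_t]\le1$. So $X_{s,t}$ is non-negative and $\F_t$-measurable, with $\Ex[X_{s,t}\mid\F_s]\le1$. Counting atoms gives the pointwise bound
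\begin{equation}\label{eq:X}
X_{s,t}\le2^ke^{\Lambda_k(t-s)}.
\end{equation}
Let $w_\zeta(s)=\exp(-\xi s-(\xi-\zeta)(\tau-s)_+)$ and
\[
R^\zeta_t=p\,e^{-\xi t}X_{0,t}+a(\xi)\sum_{i\in\N_0,\ i<t}w_\zeta(t-i)\,X_{i,t}.
\]
This is non-decreasing in $\zeta$. Since $w_\zeta(s+\delta)\le e^{-\zeta\delta}w_\zeta(s)$ and $w_\zeta(0)=e^{-(\xi-\zeta)\tau}$,
\begin{equation}\label{eq:R}
\Ex[R^\zeta_{t+\delta}\mid\F_t]\le e^{-\zeta\delta}\big(R^\zeta_t+a(\xi)e^{-(\xi-\zeta)\tau}\chi_t\big).
\end{equation}

For $\zeta=\xi$ we have $R^\xi_0=p$ and $R^\xi_{t+\delta}=e^{-\xi\delta}X_{t+\delta}(R^\xi_t+a(\xi)\chi_t)$. By \eqref{eq:before} and induction, $\widehat\Phi^\xi_t\le R^\xi_t$ for all times $0<t\le t^*$. The sums $R^\xi_t$ and $R^\zeta_t$ differ only in the terms with $t-i<\tau$. By \eqref{eq:X} and \eqref{eq:young}, these terms contribute at most $\theta/2$ to $R^\xi_t$. Hence
\begin{equation}\label{eq:pay}
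R^\zeta_{t^*}\ge\theta/2\qquad\text{whenever }t^*<\infty.
\end{equation}

Put $\widetilde\Phi^\zeta=r(1-\theta)^{-2}\Phi^\zeta+2\theta^{-1}R^\zeta$. This family is non-decreasing in $\zeta$, and $\widetilde\Phi^\zeta_0\le3p/\theta$. We verify \eqref{eq:reserve} for $\widetilde Y$ and $\widetilde\Phi^\zeta$. On $\{t\ge t^*\}$ both sides vanish. On $\{t<t^*\}$ put $\widetilde\ell=1-\widetilde Y_{t+\delta}/\widetilde Y_t$. By \eqref{eq:relative} and \eqref{eq:R}, it suffices to prove the pointwise inequality
\begin{equation}\label{eq:pointwise}
(1-\widetilde\ell\,)\widetilde\Phi^\zeta_{t+\delta}+\widetilde\ell\le\frac r{(1-\theta)^2}\widehat\Phi^\zeta_{t+\delta}+\frac2\theta R^\zeta_{t+\delta}.
\end{equation}
If $t^*=t+\delta$, the left side is $1$, and \eqref{eq:pointwise} follows from \eqref{eq:pay}. Otherwise $\ell=\ell_{t+\delta}$ and $\Phi^\zeta_{t+\delta}$ are at most $\theta$, by \eqref{eq:before}. Therefore
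\[
\widetilde\ell=1-(1-\ell)^r\le\frac{r\ell}{1-\theta}\qquad\text{and}\qquad\widehat\Phi^\zeta_{t+\delta}\ge\Phi^\zeta_{t+\delta}+(1-\theta)\ell.
\]
So the right side of \eqref{eq:pointwise} is at least $\widetilde\Phi^\zeta_{t+\delta}+\widetilde\ell$, as required.
\end{proof}

\subsection{Proof of Claim~\ref{claim}}

We use the notation of Proposition~\ref{prop:general}, with $\xi=\xi_{d-1}$. Put $B=3/\theta$, so that $2^nB^n\varepsilon=\theta/6$, and put $r_k=\omega_k/\omega_{k+1}$. We first integrate out the variables, starting with the most contracted, and estimate the number that remains. We then choose a random point in the opposite order. A bounded number of further turns makes its cell good.

\smallskip
\emph{Step 1: integrating out the variables.} The processes of Section~\ref{sec:grid} satisfy
\[
Z_{t+\delta}\Phi^\zeta_{t+\delta}+Z_t-Z_{t+\delta}\le Z_t(\Phi^\zeta_{t+\delta}+D_{t+\delta}).
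\]
By Lemma~\ref{lem:potential}(b) and (H1), $Z$ is therefore a survival process on $Q$, and $(\Phi^\zeta)$ is a reserve for it on $[0,\xi]$ with rates $a_d(\zeta)=ve^{\zeta T}$ and initial bound $2\varepsilon$. Let $Y^{(d-1)}$ be the mean of $Z$ over $x_d,\dots,x_n$.

For $k=d-1,\dots,1$ in turn, apply Lemma~\ref{lem:power} to $Y^{(k)}$ on $[0,\xi_k]$, with $r=r_k$ and $\tau=\tau_k$. Call the resulting process $Z^{(k)}$ and its rates $a_k$. Let $Y^{(k-1)}$ be the mean of $Z^{(k)}$ over $x_k$. By downward induction, the reserve of $Y^{(k-1)}$ has initial bound $2\varepsilon B^{d-k}$ and
\begin{equation}\label{eq:rates}
a_k(\zeta)\le B^{d-k}ve^{\zeta T}.
\end{equation}
Indeed, \eqref{eq:rates} for $k+1$ and (H3) give \eqref{eq:young}, so the lemma applies. Its conclusion gives \eqref{eq:rates} for $k$, because $\tau_k\ge T$ and $(1-\theta)^{-2}+2/\theta\le B$. At $\zeta=0$ the lemma gives the more precise bound
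\[
\frac{a_k(0)}{\omega_k}\le\frac1{(1-\theta)^2}\,\frac{a_{k+1}(0)}{\omega_{k+1}}+B^nv\,\frac{e^{-\xi_k(\tau_k-T)}}{\omega_k}.
\]
Iterating from $a_d(0)=v$, we obtain
\begin{equation}\label{eq:a1}
a_1(0)\le(1-\theta)\,\omega_1V.
\end{equation}

\emph{Step 2: the process in no variables.} The process $Y=Y^{(0)}$ and its reserve, which we denote by $(\phi^\zeta)$, are sequences of numbers. By \eqref{eq:relative}, \eqref{eq:convex}, (H2) and induction, $Y_t>0$ and
\[
\phi^{\xi_0}_t\le2\varepsilon B^n+a_1(\xi_0)\sum_{i\in\N_0,\ i<t}e^{-\xi_0(t-i)}\le3\varepsilon B^n\le\theta
\]
for all $t$. Also $a_1(0)\le vB^n\le\varepsilon B^n$, so $\phi^0_t+a_1(0)\le4\varepsilon B^n\le\theta$. Now \eqref{eq:reserve} with $\zeta=0$ gives
\[
Y_{t+\delta}(1-\phi^0_{t+\delta})\ge Y_t\big(1-\phi^0_t-a_1(0)\chi_t\big)\ge Y_t(1-\phi^0_t)\exp\Big(-\frac{a_1(0)\chi_t}{1-\theta}\Big).
\]
Together with \eqref{eq:a1}, this shows that $Y^{(0)}_N\ge y_0:=\frac12e^{-\omega_1VN}$.

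\smallskip
\emph{Step 3: choosing a point.} For $1\le k<d$ put $y_k=(y_{k-1}/2)^{1/r_k}$. Then $2/y_{k-1}\le C_0e^{\omega_kVN}$ for $1\le k\le d$, where $C_0\ge1$ depends only on $\omega_1,\dots,\omega_d$.

Let $1\le k<d$, and suppose that $x_1,\dots,x_{k-1}$ have been chosen with $Y^{(k-1)}_N\ge y_{k-1}$. Since $Z^{(k)}_N\le1$, the set of $x_k$ for which $Z^{(k)}_N\ge y_{k-1}/2$ has measure at least $y_{k-1}/2$. Choose $x_k$ uniformly from this set. Then $Y^{(k)}_N\ge y_k$, because $Z^{(k)}\le(Y^{(k)})^{r_k}$.

We arrive at $x_1,\dots,x_{d-1}$ with $Y^{(d-1)}_N\ge y_{d-1}$. This says that the set of $(x_d,\dots,x_n)$ with $Z_N=1$ has measure at least $y_{d-1}$. The mean of $\Phi^\xi_N$ over this set is the value of the reserve of $Y^{(d-1)}$ at $\zeta=\xi$. It is at most $\theta$, by the last assertion of Lemma~\ref{lem:power} if $d\ge2$, and by Step~2 if $d=1$. By Markov's inequality, the set where $Z_N=1$ and $\Phi^\xi_N\le2\theta$ has measure at least $y_{d-1}/2$. Choose $(x_d,\dots,x_n)$ uniformly from it. For each $k\le n$, the law of $(x_1,\dots,x_k)$ then has density at most
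\begin{equation}\label{eq:density}
C_0^n\exp\Big(VN\sum_{j\le\min\{k,d\}}\omega_j\Big).
\end{equation}

\emph{Step 4: returning to a good cell.} Start from the cell of time $N$ that contains $x$. At each later time $t$, pass to a subcell on which $\Phi^\xi_t+D_t$ is smallest. By Lemma~\ref{lem:potential}(b), (H1) and (H2), on these cells
\[
\Phi^\xi_t+D_t\le2\theta e^{-\xi(t-N)}+\varepsilon<1.
\]
As $D_t$ is an integer, it vanishes, and so $Z_t$ remains equal to $1$. Choose $N_0\in\N$ with $2\theta e^{-\xi N_0}\le\varepsilon$. The cell $Q'$ reached at time $N+N_0$ is good.

The first $k$ sides of $Q'$ determine the first $k$ sides of its ancestor of time $N$. In the original numbering of times, the product of those sides has normalised measure
\[
\prod_{j\le k}\frac{s_j(m+N)}{s_j(m)}\le2^ne^{\Lambda N_0}\prod_{j\le k}\frac{s_j(m')}{s_j(m)}.
\]
By \eqref{eq:density}, the claim holds with $C=(2C_0)^ne^{\Lambda N_0}$, which depends on neither $Q$ nor $N$. \qed

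\end{document}
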